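\documentclass[superscriptaddress]{revtex4-1}
\usepackage{amsmath}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{huge}
\noindent\textbf{Rate and tunneling exponent of phase slips in 1D Bose gases in a shallow lattice\\}
\end{huge}

\noindent\textbf{The damping of a one-dimensional atomic superfluid in a shallow lattice starts to grow with velocity above a temperature-dependent onset, which has been associated with purely quantum phase slips. We derive the low-temperature phase-slip rate in this setting, to leading order in the lattice depth. Between one and two atoms per site, at any interaction strength, a slip is the Bragg reflection of a thermally excited dark soliton, and we obtain its barrier and prefactor. At weak interaction we compute the tunneling exponent exactly over the whole range of fillings. At unit filling the zero-temperature rate is $(v/10.8c)^{2K}$ to exponential accuracy, where $c$ is the sound velocity and $K$ the Luttinger parameter. This lies below the standard estimate by a factor $e^{-2.83K}$. The onset of velocity dependence is compatible with the measured one, but it occurs while the slips are still thermally assisted.\\}

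A current in a one-dimensional (1D) superfluid decays through phase slips, each of which removes one turn of the phase. Tanzi \emph{et al.}\ \cite{Tanzi} measured the resulting damping for Bose gases in a shallow lattice. They found it to be independent of velocity at first and to rise beyond a velocity that increases linearly with temperature. They related this to the predicted crossover from thermally assisted quantum phase slips (TAQPS) to purely quantum phase slips (QPS) \cite{Buchler,DP,Danshita}. The lattice predictions had been made for the Bose--Hubbard model, however, and a quantitative comparison was not possible. Kunimi and Danshita \cite{Kunimi} later reproduced much of the low-velocity data by classical activation over the black-soliton barrier, and left the role of tunneling at higher velocity open.

For a shallow lattice the rate is set by the dynamic structure factor. The corresponding drag is known at zero temperature \cite{CCB} and, at finite temperature, for strong coupling \cite{Lang}. Luttinger-liquid theory gives its scaling form at commensurate filling \cite{Giamarchi}. With a linearized spectrum it also gives activated relaxation near commensurability \cite{Rosch}. Thermally excited holes are known to control equilibration in 1D liquids \cite{Matveev}.

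The size of the rate depends on a tunneling amplitude that these arguments do not fix. Determinant formulas allow it to be evaluated numerically \cite{Slavnov,Kitanine,Shashi12}. The analytic results for weakly interacting gases treat the phonons as Gaussian and cut them off at the core of the phase slip \cite{AP,CB,Khodas}. The core action that is missed in this way is itself of order $K$.

In this work we obtain the low-temperature rate at a finite distance from commensurability, and we solve the weak-coupling tunneling problem including its nonlinear core. To our knowledge both results are new. They are derived with the usual asymptotic tools of the field, mobile-impurity theory and the WKB method, and are not claimed as mathematical theorems.\\

\begin{large}
\noindent\textbf{Model and observables}
\end{large}

\noindent We set $\hbar=k_B=1$ and consider a uniform Lieb--Liniger gas with mass $m$, density $\rho$, Luttinger parameter $K=\pi\rho/mc$ and healing length $\xi=1/mc$. It is prepared at temperature $T$ and moves with velocity $v$ through the potential $V\sin^2(\pi x/d)$. The filling is $n=\rho d$, and $q=2\pi/d$. To order $V^2$, events that take momentum $q$ out of the flow occur at the rate per unit length
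\begin{equation}
\Gamma=\frac{V^2}{16}S(q,qv),\qquad S(q,\omega)=\int dx\,dt\,e^{i\omega t-iqx}\langle\hat\rho(x,t)\hat\rho(0,0)\rangle .
\label{golden}
\end{equation}
The reverse events are slower by $e^{-qv/T}$. Writing the friction force per atom as $2mGv$, we have \cite{CCB}
\begin{equation}
G=\frac{q\,\Gamma}{2m\rho v}\left(1-e^{-qv/T}\right).
\label{G}
\end{equation}
The damping rate of a slow oscillation is the average of $G$ with weight $v(t)^2$.

The lowest excitation with momentum $p$ is Lieb's hole \cite{Lieb}. Its energy $\varepsilon(p)$ has period $2\pi\rho$, and on $[0,2\pi\rho]$ it is concave and symmetric about $\pi\rho$. Its velocity $u=\varepsilon'(p)$ obeys $|u|<c$. The hole expels $\mathcal N$ atoms and carries a phase drop $\Phi$, which are fixed by \cite{Schecter}
\begin{equation}
p=\rho\Phi-mu\mathcal N,\qquad \partial_\rho\varepsilon|_p=\frac{mc^2}{\rho}\mathcal N-u\Phi .
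\label{NPhi}
\end{equation}
For $K\gg1$ the hole is a dark soliton \cite{Kulish}, labeled by an angle $0\le\theta\le\pi$:
\begin{equation}
\varepsilon=\tfrac43\rho c\sin^3\theta,\quad p=\rho(2\theta-\sin2\theta),\quad u=c\cos\theta,\quad \Phi=2\theta,\quad\mathcal N=\tfrac{2K}{\pi}\sin\theta .
\label{soliton}
\end{equation}

\begin{large}
\noindent\textbf{Results}
\end{large}

\noindent We begin with arbitrary interaction and $1<n<2$, the range of mean fillings in Ref.~\cite{Tanzi}. The mismatch $\kappa=2\pi\rho-q$ then lies between $0$ and $\pi\rho$. At $T=0$ the rate (\ref{golden}) vanishes below $v_{\rm th}=\varepsilon(\kappa)/q$ \cite{CCB}. For $0\le v<v_{\rm th}$, let $p\in(0,\kappa/2]$ be the unique solution of
\begin{equation}
\varepsilon(\kappa-p)-\varepsilon(p)=qv .
\label{res}
\end{equation}
The dominant process takes a hole from the state $i$ with momentum $p$ to the state $f$ with momentum $p+q$. Its velocity changes from $u_i>0$ to $u_f<0$ and its phase drop jumps across $\pi$, so the process is a phase slip. Our first result is that, as $T\to0$ at fixed $n$ and $v$ [see Methods],
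\begin{equation}
\Gamma\simeq\frac{V^2}{16}\,\frac{|F|^2}{u_i-u_f}\;e^{-\varepsilon(p)/T}\prod_\pm\left(\frac{\pi T}{c\sin\pi\vartheta_\pm}\right)^{\mu_\pm},
\label{main1}
\end{equation}
where
\begin{equation}
\vartheta_\pm=\frac{u_i(1\mp u_f/c)}{u_i-u_f},\qquad
\mu_\pm=\frac1{4K}\left[\frac K\pi(\Phi_f-\Phi_i)\pm(\mathcal N_f-\mathcal N_i)\right]^2 .
\label{mu}
\end{equation}
The amplitude $F$ is independent of $T$ and $V$. As in Ref.~\cite{Shashi11}, it is defined by a single matrix element on a long ring of length $L$:
\begin{equation}
|\langle f|\hat\rho(0)|i\rangle|^2\simeq|F|^2L^{-2}(2\pi/L)^{\mu_++\mu_-}.
\label{ff}
\end{equation}
The barrier $\varepsilon(p)$ falls continuously from $\varepsilon(\kappa/2)$ at $v=0$ to zero at $v_{\rm th}$. It is always below the black-soliton energy $\varepsilon(\pi\rho)$, because the soliton tunnels through the top of its dispersion. For example, at weak coupling and $n=3/2$ the barrier is $0.58\,\varepsilon(\pi\rho)$ at $v=0$, and $v_{\rm th}=0.29c$.

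Our second result is the amplitude at weak coupling, for any two soliton angles $0\le\theta_i<\theta_f\le\pi$. For real $|\lambda|>1$, let $k=\mathrm{sgn}(\lambda)\sqrt{\lambda^2-1}$ and
\begin{equation}
\eta(\lambda)=\frac1k\int_{\theta_i}^{\theta_f}\frac{\sin^2\theta\,d\theta}{\lambda-\cos\theta},\qquad
b_\pm=\theta_f-\theta_i\pm(\sin\theta_f-\sin\theta_i).
\label{eta}
\end{equation}
The function $\eta$ is positive and decreases with $|\lambda|$. It behaves as $b_\pm/|k|$ near $\lambda=\pm1$. Then $|F|^2=\xi^{\mu_++\mu_-}e^{-K\sigma+o(K)}$ for $K\to\infty$, with
\begin{equation}
\sigma=\frac4\pi\lim_{\substack{M\to\infty\\k_0\to0}}\left[\sum_{l=0}^M\int_{|\lambda|>1}(\eta-2\pi l)_+\,d\lambda+\frac1{4\pi}\int_{|k|>k_0}\eta^2\,d\lambda+\frac{b_+^2+b_-^2}{4\pi}\ln\frac{2k_0}M\right],
\label{main2}
\end{equation}
where $(y)_+=\max(y,0)$. Equations (\ref{soliton})--(\ref{main2}) give the exponent of the TAQPS rate with no free parameter. The case $\theta_i=0$ supplies the amplitude of the zero-temperature threshold law $\Gamma\propto(v-v_{\rm th})^{\mu_++\mu_--1}$ of Ref.~\cite{Khodas}, which marks the start of true QPS.

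At unit filling no soliton is needed, and the slip connects two neighboring winding states. This is the case $\theta_i=0$, $\theta_f=\pi$. The amplitude then defines a core size $a$ through $|\langle f|\hat\rho(0)|i\rangle|^2=\rho^2(2\pi a/L)^{2K}e^{o(K)}$, and Eq.~(\ref{main2}) gives
\begin{equation}
\ln\frac\xi a=\ln4-2+\lim_{M\to\infty}\left[4\sum_{l=0}^M\big(\sqrt{l+1}-\sqrt l\,\big)^2-\ln M\right]=3.377 .
\label{core}
\end{equation}
For small $\tilde v=v/c$ and $\tilde T=\pi T/mc^2$, with any ratio between them,
\begin{equation}
\frac1{2K}\ln\frac{c\,\Gamma}{V^2}\simeq-3.377+\frac12\ln(\tilde v^2+\tilde T^2)+\frac{\tilde v}{\tilde T}\arctan\frac{\tilde T}{\tilde v}.
\label{main3}
\end{equation}
The dependence on $\tilde v$ and $\tilde T$ is that of Luttinger-liquid theory, while the constant is new. To exponential accuracy the two limits are
\begin{equation}
\Gamma_{\rm QPS}\sim\left(\frac v{10.8\,c}\right)^{2K},\qquad\Gamma_{\rm TAQPS}\sim\left(\frac T{9.3\,mc^2}\right)^{2K}.
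\end{equation}
The large-$K$ formula of Refs.~\cite{AP,CB} corresponds to $\ln(\xi/a)=\ln4+\gamma_E=1.964$, with $\gamma_E$ Euler's constant. It therefore overestimates the rate by $e^{2.83K+o(K)}$.\\

\begin{large}
\noindent\textbf{Discussion}
\end{large}

\noindent These results separate two velocities: the one at which $G$ starts to depend on $v$, and the one at which it stops depending on $T$. For small $v$, Eq.~(\ref{res}) gives $\varepsilon(p)=\varepsilon(\kappa/2)-qv/2+O(v^2)$. At low temperature and fixed $y=qv/2T$, Eqs.~(\ref{G}) and (\ref{main1}) then yield
\begin{equation}
\frac{G(v)}{G(0)}=\frac{\sinh y}y\quad\text{(steady flow)},\qquad\frac{G(v)}{G(0)}=\frac{2I_1(y)}y\quad\text{(oscillation with peak velocity $v$)} .
\label{sinh}
\end{equation}
Here $I_1$ is a modified Bessel function. Equation (\ref{main3}) leads to the same law at large $K$. The factor $\sinh y$ is familiar from classical phase slips \cite{LA}, so it does not identify the mechanism. The damping of an oscillation doubles at $y=2.49$, that is, at
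\begin{equation}
v^*\simeq5.0\,k_BT/\hbar q .
\label{vstar}
\end{equation}
Temperature independence comes much later. For $1<n<2$ it requires $v>v_{\rm th}$, which stays finite as $T\to0$. At $n=1$ the thermal correction to $\ln\Gamma$ in Eq.~(\ref{main3}) is $K\tilde T^2/3\tilde v^2$. It is small only for $y\gg\pi K^{3/2}/\sqrt3$, which is about $15$ for $K=4$.

For the lattice of Ref.~\cite{Tanzi}, $d=532$~nm, Eq.~(\ref{vstar}) gives $v^*=1.9$~mm/s at $35$~nK. That work expressed the crossover as $k_BT^*\propto E_jv/v_c$, with a Josephson energy $E_j/k_B$ from $20$ to $35$~nK and a critical velocity $v_c$ from $7.1$ to $5.4$~mm/s. In these units Eq.~(\ref{vstar}) predicts a coefficient between $6.4$ and $2.8$. The fitted value was $4.9(14)$.

This comparison is only indicative. The experiment used trapped gases, a lattice one recoil energy deep and temperatures that are not asymptotically low, and it located $v^*$ by a piecewise-linear fit. Equation (\ref{vstar}) has no interaction dependence and does not explain the flat data at the weakest interaction. What does follow is that an onset at the observed velocity is expected without entering the QPS regime.

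The theory also has limits of its own. Equation (\ref{golden}) is the initial decay rate of a thermal state, with $V\to0$ taken first. It describes a steady decay only if some other process keeps the gas thermal. We have not computed the subexponential dependence of $F$ on $K$, nor the rate for $T\sim mc^2$.\\

\begin{large}
\noindent\textbf{Conclusion}
\end{large}

\noindent We have obtained the low-temperature phase-slip rate of a Bose gas in a shallow lattice, with its exact weak-coupling tunneling exponent, for fillings from one to two. A uniform gas at incommensurate filling would allow a direct test. Arrhenius plots taken at several velocities should give the barrier of Eq.~(\ref{res}), and its disappearance at $v_{\rm th}$ would locate the beginning of purely quantum phase slips.\\

\begin{large}
\noindent\textbf{Methods}
\end{large}

\noindent\textbf{Activated rate.} At low temperature a transition is weighted by the Boltzmann factor of the excitations it destroys. Let these have energy $E$ and momentum $Q$, and let $s$ be the distance of $Q$ from the nearest multiple of $2\pi\rho$. The excitations created have energy $E+qv$ and momentum $Q-\kappa$ modulo $2\pi\rho$, whose corresponding distance is at least $\kappa-s$. Since $\varepsilon$ is the lower edge of the spectrum,
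\[
E\ge\max\{\varepsilon(s),\ \varepsilon(\kappa-s)-qv\}\qquad(s\le\kappa),
\]
and $s>\kappa$ costs more. The first entry increases with $s$ and the second decreases, so the minimum is $\varepsilon(p)$, with $p$ given by Eq.~(\ref{res}). Because $\kappa<\pi\rho$, it is reached only for $Q\equiv p$ with both states on the lower edge. The leading term therefore involves one hole before and after the transition, together with phonons of energy $O(T)$.

We use the following result of mobile-impurity theory \cite{ISG,Khodas,Schecter}. A unitary transformation decouples a hole from the phonons and multiplies its creation operator by an exponential of the right- and left-moving phonon fields. The charges of this exponential are $(K\Phi/\pi\pm\mathcal N)/2\sqrt K$, and their squares are the exponents of its correlator.

The relevant part of $\hat\rho$ destroys hole $i$ and creates hole $f$. The charges therefore subtract, which gives $\mu_\pm$ in Eq.~(\ref{mu}). With the normalization (\ref{ff}), the phonons of each chirality take up an energy $\Omega_\pm$ with weight
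\[
w_\pm(\Omega)=\int dt\,e^{i\Omega t}\left[\frac{\pi T}{ic\sinh\pi T(t-i0)}\right]^{\mu_\pm}.
\]
Let the initial hole have momentum $p+\delta$. Momentum conservation puts the final hole at $p+q+\delta'$, with $\delta'=\delta-(\Omega_+-\Omega_-)/c$. Linearizing $\varepsilon$ near the two momenta,
\[
S=|F|^2\int\frac{d\delta\,d\Omega_+d\Omega_-}{(2\pi)^3}\,e^{-[\varepsilon(p)+u_i\delta]/T}\,w_+w_-\,2\pi\,\delta_{\rm D}(u_f\delta'-u_i\delta+\Omega_++\Omega_-),
\]
where $\delta_{\rm D}$ is the Dirac function. It sets $u_i\delta=\vartheta_+\Omega_++\vartheta_-\Omega_-$ and supplies the factor $1/(u_i-u_f)$. The inequalities $-c<u_f<0<u_i<c$ imply $0<\vartheta_\pm<1$. The remaining integrals thus converge and equal the phonon correlators at imaginary time:
\[
\int\frac{d\Omega}{2\pi}w_\pm(\Omega)e^{-\vartheta_\pm\Omega/T}=\left(\frac{\pi T}{c\sin\pi\vartheta_\pm}\right)^{\mu_\pm}.
\]
This is Eq.~(\ref{main1}). The integrals are dominated by $\delta,\Omega_\pm=O(T)$, so the neglected curvature and irrelevant couplings give corrections that vanish with $T$.

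As a check, impenetrable bosons have $\mathcal N=1$, $\Phi=\pi$ and $|F|=1$. We recover the free-fermion limit $S=(m/q)e^{-\varepsilon(p)/T}$.\\

\noindent\textbf{Tunneling exponent.} We now set $m=c=\xi=1$ and scale the Gross--Pitaevskii field $\psi$ to unit mean density. The role of Planck's constant is then played by $1/\rho=\pi/K$. We take $K\to\infty$ on a ring of fixed length and afterwards let $L\gg1$. The Zakharov--Shabat problem \cite{ZS}
\begin{equation}
\partial_x\chi=\begin{pmatrix}i\lambda&\psi\\\psi^*&-i\lambda\end{pmatrix}\chi
\label{ZS}
\end{equation}
has a monodromy matrix with conserved trace $2\cos P(\lambda)$. Gap $j$ is the real interval on which $\mathrm{Re}\,P=\pi j$.

Each gap contains one Dirichlet eigenvalue $\zeta_j$. These eigenvalues and the momenta $\pm2\rho\,\mathrm{Im}\,P(\zeta_j)$ are canonical coordinates \cite{MV}. The factor $2\rho$ is the one for which the actions $(2\rho/\pi)\int_{{\rm gap}\,j}|\mathrm{Im}\,P|\,d\lambda$ add up to the atom number. The variables separate, so the WKB wave function is $\prod_j\exp[-2\rho\int^{\zeta_j}(P-\pi j)d\lambda]$. Each factor oscillates in its gap and decays outside it.

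By Landau's method \cite{LL}, the exponent of a matrix element is the stationary value of the product of the two wave functions. The operator affects only the prefactor. Hence
\begin{equation}
\ln|\langle f|\hat\rho(0)|i\rangle|\simeq-2\rho\,\mathrm{Re}\sum_jW_j,\qquad W_j=\int^{\zeta_j}(P_i-\pi j)\,d\lambda+\int^{\zeta_j}(P_f-\pi j)\,d\lambda .
\label{landau}
\end{equation}
Each integral starts at gap $j$ of its own state, and $P_i+P_f=2\pi j$ at $\zeta_j$. We follow the stationary points continuously from those of nearly identical states. The use of separated variables for quasiclassical form factors is due to Smirnov \cite{Smirnov}. Related asymptotics of Bethe-state overlaps appear in Refs.~\cite{Kostov,Bettelheim}.

A soliton state has two open gaps, $(-1,\cos\theta)$ with $j=0$ and $(\cos\theta,1)$ with $j=1$. For $|\lambda|>1$,
\[
P=L\,\mathrm{sgn}(\lambda)\sqrt{(\lambda-\theta/L)^2-1-2\sin\theta/L}+\theta+2\arg\!\left(1-\frac{e^{-i\theta}}{\lambda+k}\right)+o(1).
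\]
The square root contains the backflow $2\theta/L$ and the density shift $2\sin\theta/L$, which keep the field periodic and the atom number fixed. The other terms are the transmission phase of the soliton \cite{ZS}. Away from $\lambda=\pm1$,
\[
-\partial_\theta P=\frac{\lambda+\cos\theta}k-\frac k{\lambda-\cos\theta}=\frac{\sin^2\theta}{k(\lambda-\cos\theta)},
\]
so $P_i-P_f=\eta$. We treat the right side, writing $j=1+l$ and $b=b_+$. The left side, with $j=-l$ and $b=b_-$, is its mirror image with $i$ and $f$ exchanged. There are four ranges of $l$.

(i) For $l\sim L$, the two factors are narrow Gaussians displaced by $\eta/P'$. This gives $W=\eta^2/4P'$. The density of gaps is $P'/\pi$, so these terms add up to $\int\eta^2d\lambda/4\pi$.

(ii) For $1\ll l\ll L$, the stationary point is close to the edge. There $P_{i,f}=\pi+Lk_{i,f}$, with $k_i^2-k_f^2=2b/L$ and $d\lambda=k_{i,f}\,dk_{i,f}$. The condition $k_i+k_f=2\pi l/L$ gives $k_{i,f}=\pi l/L\pm b/2\pi l$, and
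\[
W=L\sum_{r=i,f}\int_{\pi l/L}^{k_r}\left(k-\frac{\pi l}L\right)k\,dk=\frac{b^2}{4\pi l}.
\]
Note that $k_f$ changes sign at $l\sim\sqrt L$. For smaller $l$ the stationary point lies on the second sheet, where $P_f$ is replaced by $2\pi-P_f$.

(iii) For fixed $l\ge1$, the terms $Lk$ cancel on this sheet. The stationary point obeys $\eta=2\pi l$, which has one solution because $\eta$ is monotonic. Up to $O(L^{-1/2})$, we have $W=\int_1^\infty(\eta-2\pi l)_+d\lambda$.

(iv) The open gaps have $l=0$. Every stationary point is a zero of the entire function $\cos P_i-\cos P_f$, which behaves as $\sin(L\lambda)/\lambda^2$ at infinity. This function has two fewer zeros than there are gaps, and the closed gaps have used all of them. The two remaining stationary points are therefore at infinity, where $\eta=0$. They correspond to the complex singularity of the classical field in Landau's method. The integrand is imaginary inside a gap, so $\mathrm{Re}\,W=\int_1^\infty\eta\,d\lambda$ on this side.

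Both (i) at small $k=\pi l/L$ and (iii) at large $l$ reduce to (ii). We may thus divide the sum at any $M$ with $1\ll M\ll L$:
\begin{equation}
\ln|\langle f|\hat\rho(0)|i\rangle|^2\simeq-\frac{4K}\pi\left[\sum_{l=0}^M\int_{|\lambda|>1}(\eta-2\pi l)_+d\lambda+\frac1{4\pi}\int_{|k|>\pi M/L}\eta^2d\lambda\right].
\label{total}
\end{equation}
The coefficient of $\ln L$ is $-K(b_+^2+b_-^2)/\pi^2$. By Eqs.~(\ref{soliton}) and (\ref{mu}) this equals $-(\mu_++\mu_-)$, as Eq.~(\ref{ff}) requires. Matching the two expressions gives Eq.~(\ref{main2}).

A second check is the limit $\theta_f\to\theta_i$. There $\sigma\simeq(4/\pi)\int\eta\,d\lambda=4(\cos\theta_i-\cos\theta_f)$, so $K\sigma=\pi q/\sin\theta$. This is the decay exponent of the squared Fourier transform of the soliton profile $\mathrm{sech}^2(x\sin\theta)$, as the correspondence principle demands.\\

\noindent\textbf{Unit filling.} For $\theta_i=0$ and $\theta_f=\pi$ we have $\eta=\pi(\lambda/k-1)$ and $b_\pm=\pi$. On each side,
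\[
\int(\eta-2\pi l)_+d\lambda=\pi\big(\sqrt{l+1}-\sqrt l\,\big)^2,\qquad\int_{|k|>k_0}\eta^2d\lambda=\pi^2\left(\ln\frac2{k_0}-2\right)+o(1).
\]
With $\sigma=2\ln(\xi/a)$, this is Eq.~(\ref{core}). At imaginary time $\tau$ and $x=0$, the $2\pi\rho$ component of the density correlator is proportional to $(\pi Ta/c\sin\pi T\tau)^{2K}$ \cite{Giamarchi,Shashi11}. Its Fourier transform at $qv=2Kv/\xi$ is dominated by the saddle $\cot\pi T\tau=\tilde v/\tilde T$, which gives Eq.~(\ref{main3}).\\

\noindent\textbf{Independent derivation of the core size.} We test the choice of stationary points by solving an instanton problem that starts from the trivial solution. Inverse scattering has been used in a similar way for stochastic instantons \cite{KLD}.

Let $X=\int_0^L(x-L/2)\hat\rho\,dx$ and $Z(\nu)=\langle0|e^{-2\pi i\nu X/L}|0\rangle$. By Galilean invariance, $|1\rangle=e^{2\pi iX/L}|0\rangle$ is the next winding state. Differentiating $Z$ gives $|\langle1|\hat\rho(0)|0\rangle|=\rho|Z'(1)|$.

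For large $K$, $Z$ is determined by a solution $(\psi,\bar\psi)$ of the imaginary-time Gross--Pitaevskii equations that is uniform at $\tau\to\pm\infty$. At $\tau=0$ the two fields are multiplied by $e^{\mp2\pi i\nu(x-L/2)/L}$. Let $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ be the monodromy of Eq.~(\ref{ZS}) at $\tau=0^-$, with $\bar\psi$ in place of $\psi^*$. Its trace is conserved on each side of the jump, and the jump amounts to a gauge transformation and a shift of $\lambda$. With $k'=k(\lambda-\pi\nu/L)$,
\[
A+D=2\cos Lk,\qquad e^{-i\pi\nu}A+e^{i\pi\nu}D=2\cos Lk' .
\]

At a zero of $B$ we have $AD=1$, so $A=e^{\mp iLk}$. The Lax equation moves this zero with velocity $(i\lambda\psi+\partial_x\psi/2)(A-D)/\partial_\lambda B$, evaluated at $x=0$. Near the uniform state its distance from the closed gap therefore grows at the rate $\pm2\lambda k$. Decay at $\tau\to-\infty$ selects $A=e^{-iLk}$, and decay at $\tau\to+\infty$ selects $e^{-i\pi\nu}A=e^{iLk'}$. The zeros $\lambda_j$, $j\ne0$, thus obey $L(k+k')=2\pi j-\pi\nu$. Combining this with $k^2-k'^2=\lambda^2-(\lambda-\pi\nu/L)^2$ gives
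\[
\lambda_j+k(\lambda_j)=\frac{\pi j}L+j\sqrt{\frac{\pi^2}{L^2}+\frac1{j(j-\nu)}} .
\]

We next need the trace identity
\begin{equation}
\int_0^L(x-L/2)\,\bar\psi\psi\,dx=\sum_j\ln\!\left[A(\lambda_j)e^{-iL\lambda_j}\right],
\label{trace}
\end{equation}
in which $j$ and $-j$ are summed together and the logarithms tend to zero at large $|j|$. To derive it, form the same sum $h(x)$ for the monodromy over $[0,x]$, so that $h(0)=0$. At a zero of $B$,
\[
\frac{d\lambda_j}{dx}=-\frac{\psi D}{\partial_\lambda B},\qquad\partial_\lambda(AD)=C\,\partial_\lambda B .
\]
Hence $h'(x)$ is the sum of the residues of $\psi(\partial_\lambda D+ixD)/B$. Let $R(x)=\int_0^x\bar\psi\psi$. For large $\lambda$ in the upper half plane, $D\simeq e^{-i\lambda x}(1-R/2i\lambda)$ and $B\simeq-\psi D/2i\lambda$, so this function tends to $-R/\lambda$. In the lower half plane, $D\simeq\bar\psi B/2i\lambda\propto e^{i\lambda x}$, so it tends to $x\bar\psi\psi/\lambda$. Therefore $h'=(x\bar\psi\psi-R)/2$, which integrates to Eq.~(\ref{trace}).

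Since $\partial_\nu\ln Z$ is $-2\pi i\rho/L$ times the left side of Eq.~(\ref{trace}), we obtain, for $|\nu|<1$ and any $L$,
\begin{equation}
\partial_\nu\ln Z=-2K\sum_{j\ne0}j\left[\sqrt{\frac{\pi^2}{L^2}+\frac1{j(j-\nu)}}-\frac\pi L\right].
\label{Z}
\end{equation}
For $L\ll1$ this reproduces the ideal-gas result $Z=(\sin\pi\nu/\pi\nu)^{\rho L}$. For $L\gg1$ the term linear in $\nu$ is $-2K\nu[\ln(2L/\pi)+\gamma_E]$. Keeping it alone gives exactly the Gaussian value of Refs.~\cite{AP,CB}. In the remaining terms we may set $L=\infty$, and integration up to $\nu=1$ yields
\[
-\frac{\ln Z}K\to\ln\frac{2L}\pi+\gamma_E+2\sum_{j\ge1}\left[\big(\sqrt j-\sqrt{j-1}\big)^2+\big(\sqrt{j+1}-\sqrt j\big)^2-\frac1{2j}\right]=\ln\frac L{2\pi a},
\]
with $a$ given by Eq.~(\ref{core}). At $\nu=1$ the two branches of $\sqrt{1-\nu}$ in the $j=1$ term merge and cancel in $Z$, and $Z'(1)$ carries their common exponent. The two derivations agree exactly.

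\end{document}
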